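\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\n}{\mathbb{N}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Continuous characterizations of Besov-Lizorkin-Triebel spaces:\\
a short proof by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ullrich's characterizations of Besov-Lizorkin-Triebel
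spaces by discrete and continuous local means, Peetre maximal functions and
Lusin functions. All parameters are covered, and nothing is assumed a priori
about the distribution. The usual Str\"omberg-Torchinsky bootstrap is replaced
by a linear identity: every Schwartz function is a rapidly convergent series
of lattice translates of the dilated kernels. All the norm equivalences then
follow from one pointwise estimate.
\end{abstract}

\noindent{\bf Key words:} Besov-Lizorkin-Triebel spaces, local means, Peetre
maximal function, Lusin function, Poisson summation.

\section{Introduction}

The spaces $B^s_{p,q}(\R)$ and $F^s_{p,q}(\R)$ are defined by convolutions
with band-limited kernels. We are concerned with the theorem that one may use
instead any Schwartz kernels satisfying a Tauberian and a moment condition, in
discrete or continuous form, with or without maximal functions. Building on
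Peetre \cite{Pe75}, Triebel \cite{Tr88,Tr92} obtained equivalent quasi-norms
of this type. Characterizations for all parameters, which do not presuppose
that the distribution lies in the space, are due to Bui, Paluszy\'nski and
Taibleson \cite{BPT96,BPT97} and to Rychkov \cite{Ry99a}. Ullrich \cite{Ul}
avoided a problematic step of \cite{Ry99a}, treated the discrete, continuous
and Lusin versions together, and deduced that the homogeneous spaces are
coorbits. Our purpose is to prove his characterizations
\cite[Thms.~2.6--2.9]{Ul} in a simpler way.

The difficulty is to bound a value of $\Phi\ast f$ by $L_r$-averages of the
convolutions at the same and finer scales when $r<1$. The established method
is that of Str\"omberg and Torchinsky \cite[Chapt.~V]{StTo89}. It is used in
\cite{Ry99b,Ry01,Ul,BuCa,KVV}, and an inequality of the same form underlies
the recent papers \cite{ABH,Ha}. One introduces an auxiliary maximal function
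over all points and all finer scales, estimates it in terms of its own power
$1-r$, and divides. Since this function may be infinite, the argument is run
twice, the first time with constants depending on the order of $f$. In
\cite{Ul} there are further separate arguments for $r>1$, for the change of
kernels and for the Lusin function. They rest on a decay lemma for
convolutions and on a discrete convolution inequality.

We work with the test function instead of the distribution.
Lemma~\ref{expansion} writes any $\psi\in\cS(\R)$ as
\[
   \psi=\sum_{k\ge0}\sum_{z\in\Gamma_k}c_{k,z}\,\Phi_k(\cdot-z)
\]
with rapidly decreasing coefficients. Here the kernel $\Phi_k$ has width
$2^{-k}$, while the lattice $\Gamma_k$ has mesh about $4^{-k}$. Because of this
growing oversampling, the aliasing error of level $k$ is $O(2^{-k})$ in every
Schwartz seminorm and is seen only by later levels. So it can be corrected
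level by level. The series converges in $\cS(\R)$ and can be paired with any
tempered distribution. The required inequality follows for all $r>0$ by
bounding a supremum by a sum. Nothing is absorbed, no finiteness has to be
checked, and the order of $f$ never appears. As $\psi$ is arbitrary, the same
inequality changes the kernel. The discrete, continuous and Lusin quasi-norms
correspond to three choices of a probability measure in a single estimate. The
only substantial results we quote are the Hardy-Littlewood and Fefferman-Stein
maximal inequalities, which the earlier proofs use as well.

Several of the ideas have predecessors. Expanding a test function in the given
kernel by successive corrections is Uchiyama's approach to the maximal
characterization of Hardy spaces \cite{Uc80}, see also \cite{Uc86}. Sampled
Calder\'on formulas were used to compare kernels by Frazier and Jawerth
\cite{FrJa90} and by Han \cite{Han98}. The separation of a Calder\'on sum from
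aliasing terms by Poisson summation is familiar from Daubechies' frame
estimates \cite{Da90}. For kernels that are not band-limited, one usually
fixes a large oversampling rate and inverts by a Neumann series, as in
\cite{GHHLWW}. What we add is the growing rate, which makes the system
triangular and solvable in $\cS(\R)$ without a smallness condition, and its use
in place of the bootstrap. We have not found this in the literature.

Section~\ref{spaces} recalls the definitions and states the inhomogeneous and
homogeneous theorems. All proofs are given in Paragraph~\ref{proofs}. The
application to coorbit theory in \cite[Sect.~4]{Ul} is not repeated.

\subsection{Notation}
We write $\n=\{0,1,2,\dots\}$, $|\alpha|$ for the length of a multi-index, and
$\|f|X\|$ for the quasi-norm of $f$ in $X$. The relation $A\lesssim B$ means
$A\le CB$, where $C$ may depend on the kernels and the fixed parameters, but
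not on the distribution, the point or the scale. Two-sided estimates are
written $A\asymp B$. The value $\infty$ is allowed in all inequalities. Sums
and integrals with exponent $\infty$ are read as suprema. Dilations are denoted
by $\cD_tg=t^{-d}g(\cdot/t)$.

\section{Function spaces on $\R$}\label{spaces}

\subsection{Vector valued spaces and maximal functions}
For $0<p,q\le\infty$ and a sequence of functions on $\R$ put
\[
  \|u_k|L_p(\ell_q)\|=\Big\|\Big(\sum_k|u_k|^q\Big)^{1/q}\Big|L_p\Big\|,\qquad
  \|u_k|\ell_q(L_p)\|=\Big(\sum_k\|u_k|L_p\|^q\Big)^{1/q}.
\]
Let $M$ be the Hardy-Littlewood maximal operator.

\begin{Theorem}[Hardy-Littlewood, Fefferman-Stein \cite{FeSt71}]\label{FS}
The operator $M$ is bounded on $L_p$ for $1<p\le\infty$. If $1<p<\infty$ and
$1<q\le\infty$, then $\|Mu_k|L_p(\ell_q)\|\lesssim\|u_k|L_p(\ell_q)\|$.
\end{Theorem}

Splitting into dyadic annuli gives, for $b>d$ and $j\in\zz$,
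\begin{equation}\label{major}
   \int_{\R}\frac{2^{jd}|u(y)|}{(1+2^j|x-y|)^{b}}\,dy\le C_b\,Mu(x).
\end{equation}
For fixed $a>0$, the Peetre maximal function of a continuous function $u$ at
scale $t>0$ is
\[
   \cP_tu(x)=\sup_{z\in\R}\frac{|u(x+z)|}{(1+|z|/t)^a}\,.
\]
It is lower semicontinuous in $x$, subadditive in $u$ and non-decreasing in
$t$. Clearly
\begin{equation}\label{peetre}
   |u|\le\cP_tu,\qquad \cP_{2t}u\le2^a\cP_tu,\qquad
   |u(x+z)|\le2^a\cP_tu(x)\quad\text{for }|z|\le t.
\end{equation}

\subsection{Tempered distributions, Fourier transform}
The Schwartz space $\cS=\cS(\R)$ carries the norms
\[
   \|g\|_N=\max_{|\alpha|\le N}\sup_{x\in\R}(1+|x|)^N|D^\alpha g(x)|,
   \qquad N\in\n.
\]
A subset is bounded if each of these norms is bounded on it. For $f\in\cS'$
and $\psi\in\cS$ we have the smooth function
$(\psi\ast f)(x)=f(\psi(x-\cdot))$. Let $\cS_0$ be the subspace of functions
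with all moments zero. Its dual $\cS_0'$ is identified with $\cS'$ modulo
polynomials. We put $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$ and write
$g^\vee$ for the inverse transform. Poisson's summation formula then reads
\begin{equation}\label{poisson}
   \sum_{n\in\zz^d}u(\xi-Tn)
   =\Big(\frac{2\pi}{T}\Big)^d\sum_{z\in\frac{2\pi}{T}\zz^d}
   u^\vee(z)e^{-iz\cdot\xi},\qquad u\in\cS,\ T>0.
\end{equation}

\subsection{Besov-Lizorkin-Triebel spaces}
Fix a smooth $\varphi_0$ with $\varphi_0=1$ for $|\xi|\le1$, $0<\varphi_0<1$
for $1<|\xi|<2$, and $\varphi_0=0$ for $|\xi|\ge2$. Put
$\varphi=\varphi_0-\varphi_0(2\cdot)$ and $\varphi_k=\varphi(2^{-k}\cdot)$ for
$k\ge1$. Any other dyadic decomposition of unity would do, see
Remark~\ref{indep}.

\begin{definition}\label{def}
Let $s\in\mathbb R$ and $0<p,q\le\infty$, with $p<\infty$ in the $F$-case. The
spaces $F^s_{p,q}$ and $B^s_{p,q}$ consist of those $f\in\cS'$ for which,
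respectively,
\[
  \|f|F^s_{p,q}\|=\|2^{ks}\varphi_k^\vee\ast f|L_p(\ell_q)\|,\qquad
  \|f|B^s_{p,q}\|=\|2^{ks}\varphi_k^\vee\ast f|\ell_q(L_p)\|
\]
is finite, where $k\in\n$. The spaces
$\dot F^s_{p,q},\dot B^s_{p,q}\subset\cS_0'$ are defined in the same way with
the system $\varphi(2^{-k}\cdot)$, $k\in\zz$.
\end{definition}

\subsection{Inhomogeneous spaces}
We consider kernels $\Phi_0,\Phi\in\cS$ such that, for some $\eps>0$ and some
integer $R\ge-1$,
\begin{gather}
   \hat\Phi_0\ne0\ \text{ on }\{|\xi|<2\eps\},\qquad
   \hat\Phi\ne0\ \text{ on }\{\eps/2<|\xi|<2\eps\},\label{T}\\
   D^\alpha\hat\Phi(0)=0\quad\text{for }|\alpha|\le R.\label{M}
\end{gather}
Condition \eqref{M} is void for $R=-1$. We write $\Phi_k=\cD_{2^{-k}}\Phi$ for
$k\ge1$. The main theorem is the following.

\begin{Theorem}\label{mainF}
Let $s\in\mathbb R$, $0<p<\infty$, $0<q\le\infty$, $a>d/\min\{p,q\}$ and
$R+1>s$. Assume \eqref{T} and \eqref{M}, and put
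\begin{align*}
 \|f|F^s_{p,q}\|_1&=\|\Phi_0\ast f|L_p\|+\Big\|\Big(\int_0^1t^{-sq}
    |\cD_t\Phi\ast f|^q\frac{dt}{t}\Big)^{1/q}\Big|L_p\Big\|,\\
 \|f|F^s_{p,q}\|_2&=\|\cP_1(\Phi_0\ast f)|L_p\|+\Big\|\Big(\int_0^1t^{-sq}
    [\cP_t(\cD_t\Phi\ast f)]^q\frac{dt}{t}\Big)^{1/q}\Big|L_p\Big\|,\\
 \|f|F^s_{p,q}\|_3&=\|\Phi_0\ast f|L_p\|+\Big\|\Big(\int_0^1t^{-sq}\int_{|z|<t}
    |(\cD_t\Phi\ast f)(\cdot+z)|^q\,dz\frac{dt}{t^{d+1}}\Big)^{1/q}
    \Big|L_p\Big\|,\\
 \|f|F^s_{p,q}\|_4&=\|2^{ks}\cP_{2^{-k}}(\Phi_k\ast f)|L_p(\ell_q)\|,\\
 \|f|F^s_{p,q}\|_5&=\|2^{ks}\Phi_k\ast f|L_p(\ell_q)\|.
\end{align*}
Then $\|f|F^s_{p,q}\|_i\asymp\|f|F^s_{p,q}\|$ for all $f\in\cS'$ and
$i=1,\dots,5$. In particular, $f\in\cS'$ belongs to $F^s_{p,q}$ if and only if
any one of these quantities is finite.
\end{Theorem}

The Besov version reads as follows.

\begin{Theorem}\label{mainB}
Let $s\in\mathbb R$, $0<p,q\le\infty$, $a>d/p$ and $R+1>s$. Assume \eqref{T}
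and \eqref{M}, and put
\begin{align*}
 \|f|B^s_{p,q}\|_1&=\|\Phi_0\ast f|L_p\|+\Big(\int_0^1t^{-sq}
    \|\cD_t\Phi\ast f|L_p\|^q\frac{dt}{t}\Big)^{1/q},\\
 \|f|B^s_{p,q}\|_2&=\|\cP_1(\Phi_0\ast f)|L_p\|+\Big(\int_0^1t^{-sq}
    \|\cP_t(\cD_t\Phi\ast f)|L_p\|^q\frac{dt}{t}\Big)^{1/q},\\
 \|f|B^s_{p,q}\|_3&=\|2^{ks}\cP_{2^{-k}}(\Phi_k\ast f)|\ell_q(L_p)\|,\\
 \|f|B^s_{p,q}\|_4&=\|2^{ks}\Phi_k\ast f|\ell_q(L_p)\|.
\end{align*}
Then $\|f|B^s_{p,q}\|_i\asymp\|f|B^s_{p,q}\|$ for all $f\in\cS'$ and
$i=1,\dots,4$.
\end{Theorem}

\subsection{Homogeneous spaces}
Let $A$ stand for $F$ or $B$. For $f\in\cS'$ define $\|f|\dot A^s_{p,q}\|_i$
like $\|f|A^s_{p,q}\|_i$, but omit the separate summand containing $\Phi_0$,
integrate over $0<t<\infty$, and use $\Phi_k=\cD_{2^{-k}}\Phi$ for all
$k\in\zz$.

\begin{Theorem}\label{mainH}
Let the parameters and $\Phi$ be as in Theorem~\ref{mainF} if $A=F$, and as in
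Theorem~\ref{mainB} if $A=B$. Let $f\in\cS'$.
\begin{itemize}
\item[(i)] We have $\|f|\dot A^s_{p,q}\|\lesssim\|f|\dot A^s_{p,q}\|_i$ for
every $i$.
\item[(ii)] If $\|f|\dot A^s_{p,q}\|<\infty$, there is a polynomial $\rho$ with
$\|f-\rho|\dot A^s_{p,q}\|_i\lesssim\|f|\dot A^s_{p,q}\|$ for every $i$.
\end{itemize}
Thus each $\inf_\rho\|f-\rho|\dot A^s_{p,q}\|_i$ characterizes
$\dot A^s_{p,q}$ in $\cS_0'$ and is an equivalent quasi-norm.
\end{Theorem}

\begin{remark}
In \cite{Ul} these quantities are written directly for $f\in\cS_0'$. If
$\Phi\in\cS_0$, the polynomial has no effect and Theorem~\ref{mainH} is
literally that statement. Otherwise $\Phi\ast f$ depends on the representative
of $f$, so that one has to be chosen, as is also done in \cite{BuCa}.
\end{remark}

\subsection{Proofs}\label{proofs}
Let $\Omega=[1,2]\times\{w\in\R:|w|<1\}$. For $\omega=(t,w)\in\Omega$ put
\[
   \Phi_0^\omega=\Phi_0,\qquad
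   \Phi_k^\omega=\cD_{2^{-k}t}\big[\Phi(\cdot+w)\big],\quad k\ge1.
\]
Thus $(\Phi_k^\omega\ast f)(x)=(\cD_\tau\Phi\ast f)(x+\tau w)$ for $k\ge1$,
where $\tau=2^{-k}t$. In the next two lemmas we assume only \eqref{T}, we fix a
bounded set $\cB\subset\cS$, and all constants are uniform in $\psi\in\cB$ and
$\omega\in\Omega$.

\begin{lemma}\label{expansion}
Let $h=\pi/(2\eps)$ and $\Gamma_k=4^{-k}h\zz^d$. For $\psi\in\cB$ and
$\omega\in\Omega$ there are numbers $c_{k,z}$ such that
\begin{equation}\label{exp}
   \psi=\sum_{k\ge0}\sum_{z\in\Gamma_k}c_{k,z}\,\Phi_k^\omega(\cdot-z)
   \ \text{ in }\cS,\qquad
   \sum_{k,z}|c_{k,z}|\,2^{kN}(1+|z|)^N\le C_N\ \text{ for all }N.
\end{equation}
If $\hat\psi=0$ on $\{|\xi|<2\eps\}$, the terms with $k=0$ vanish.
\end{lemma}

\begin{proof}
{\em Step 1. A partition of unity.} Let $m_k$ be the Fourier transform of
$\Phi_k^\omega$. Choose $\theta\in C_c^\infty(\{|\xi|<2\eps\})$ equal to $1$
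near $\{|\xi|\le\eps\}$, and put
\[
   \lambda_0(\xi)=\frac{\theta(t\xi)}{\hat\Phi_0(\xi)},\qquad
   \lambda_k(\xi)=\frac{\theta(\zeta)-\theta(2\zeta)}
   {e^{iw\cdot\zeta}\hat\Phi(\zeta)}\quad\text{with }\zeta=2^{-k}t\xi,\ k\ge1.
\]
The denominators are the $m_k(\xi)$. By \eqref{T} they are bounded away from
zero on the supports of the numerators. Hence
\begin{itemize}
\item[(a)] $\sum_k\lambda_km_k=1$;
\item[(b)] $\supp\lambda_k\subset\{|\xi|<2^{k+1}\eps\}$, and $\lambda_k=0$ on
$\{|\xi|\le2^{k-3}\eps\}$ if $k\ge1$;
\item[(c)] $|D^\alpha\lambda_k|\le C_\alpha$ and
$|D^\alpha m_k(\xi)|\le C_{\alpha,N}(1+2^{-k}|\xi|)^{-N}$ for all $\alpha$ and
$N$.
\end{itemize}

\noindent{\em Step 2. The aliasing error.} Let $T_k=4^{k+1}\eps$, so that
$\Gamma_k=\frac{2\pi}{T_k}\zz^d$. For $g\in\cS$ put
\[
   E_kg=m_k\sum_{n\in\zz^d\setminus\{0\}}(\lambda_kg)(\cdot-T_kn).
\]
By (b), $\supp\lambda_k\subset\{|\xi|<T_k/2\}$. So the summands have disjoint
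supports, all contained in $\{|\xi|>T_k/2\}$. On this set
\[
   1+2^{-k}|\xi|\ge2\eps\,2^k,\qquad(1+2^{-k}|\xi|)^2\ge1+2\eps|\xi|,
\]
and therefore (c), with exponent $2N+1$, gives
$|D^\alpha m_k(\xi)|\lesssim2^{-k}(1+|\xi|)^{-N}$ there. By Leibniz' rule we
obtain, for every $N$,
\begin{equation}\label{alias}
   \|E_kg\|_N\le C_N2^{-k}\|g\|_N,\qquad
   E_kg=0\ \text{ on }\{|\xi|\le T_k/2\}.
\end{equation}

\noindent{\em Step 3. Correcting the error.} Define
\[
   g_0=\hat\psi,\qquad g_{k+1}=g_k-E_kg_k.
\]
Then $\|g_{k+1}\|_N\le(1+C_N2^{-k})\|g_k\|_N$, so
$\|g_k\|_N\le e^{2C_N}\|\hat\psi\|_N$ for all $k$ and $N$. By \eqref{alias}
the $g_k$ converge in $\cS$ to $g=\hat\psi-\sum_kE_kg_k$, which obeys the same
bounds. The difference $g_k-g=\sum_{i\ge k}E_ig_i$ vanishes on
$\supp\lambda_k$. Thus $\lambda_kg=\lambda_kg_k$ and $E_kg=E_kg_k$. Using (a)
and then \eqref{poisson}, we get the pointwise identity
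\[
   \hat\psi=g+\sum_kE_kg
   =\sum_km_k\sum_{n\in\zz^d}(\lambda_kg)(\cdot-T_kn)
   =\sum_k\sum_{z\in\Gamma_k}c_{k,z}\,e^{-iz\cdot\xi}\,m_k,
\]
where $c_{k,z}=(4^{-k}h)^d(\lambda_kg)^\vee(z)$. This is the Fourier transform
of the expansion in \eqref{exp}.

By (b) and (c), $\|\lambda_kg\|_N\lesssim2^{-kN}\|g\|_{2N}$ for all $N$. Hence
$|(\lambda_kg)^\vee(z)|\lesssim2^{-kN}(1+|z|)^{-N}$ for all $N$. Since
$4^{-kd}\sum_{z\in\Gamma_k}(1+|z|)^{-d-1}\lesssim1$, the bound in \eqref{exp}
follows. It implies absolute convergence in $\cS$, because
$\|\Phi_k^\omega(\cdot-z)\|_N\lesssim2^{k(N+d)}(1+|z|)^N$. The last assertion
holds because $\lambda_0g=\lambda_0\hat\psi$.
\end{proof}

\begin{lemma}\label{mean}
Let $0<r<\infty$ and $N,j\in\n$. Let $\psi\in\cB$, and if $j\ne0$ assume that
$\hat\psi=0$ on $\{|\xi|<2\eps\}$. Then for all $f\in\cS'$, $x\in\R$ and
$\omega\in\Omega$
\begin{equation}\label{meanineq}
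   |(\cD_{2^{-j}}\psi\ast f)(x)|^r\le C_{N,r}\sum_{k\ge j}2^{-(k-j)N}
   \int_{\R}\frac{2^{jd}|(\Phi_k^\omega\ast f)(y)|^r}{(1+2^j|x-y|)^N}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Let first $j=0$. The functions $\psi(\cdot+v)$ with $\psi\in\cB$ and
$v\in Q=[0,h)^d$ form a bounded set. Expanding $\psi(\cdot+v)$ by
Lemma~\ref{expansion} and applying $f$ gives
\[
   (\psi\ast f)(x)=\sum_{k,z}c_{k,z}(v)\,(\Phi_k^\omega\ast f)(x-v-z).
\]
By the bound in \eqref{exp} and $1+|v+z|\lesssim1+|z|$, we have for every $K>0$
\[
   |(\psi\ast f)(x)|^r
   \lesssim\sup_{k,z}\frac{|(\Phi_k^\omega\ast f)(x-v-z)|^r}{2^{kK}(1+|v+z|)^{K}}
   \le\sum_{k\ge0}\sum_{z\in\Gamma_k}
   \frac{|(\Phi_k^\omega\ast f)(x-v-z)|^r}{2^{kK}(1+|v+z|)^{K}}\,.
\]
Take $K=N+2d$ and integrate over $v\in Q$. The cubes $Q+z$, $z\in\Gamma_k$,
cover every point exactly $4^{kd}$ times, so we obtain \eqref{meanineq}.

If $\hat\psi=0$ on $\{|\xi|<2\eps\}$, only $k\ge1$ occurs above. Apply this
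estimate to $f(2^{-j}\cdot)$ at the point $2^jx$. Since
$\cD_{2^{-j}}\Phi_k^\omega=\Phi_{k+j}^\omega$ for $k\ge1$, the general case
follows.
\end{proof}

\subsubsection*{Proof of Theorem \ref{mainF}}
Let $(\Phi_0,\Phi)$ satisfy \eqref{T}, and let $(\Psi_0,\Psi)$ be a second pair
in $\cS$ which satisfies \eqref{M}. Indicating the pair by a superscript, we
prove
\begin{equation}\label{goal}
   \|f|F^s_{p,q}\|_{i'}^\Psi\lesssim\|f|F^s_{p,q}\|_i^\Phi,\qquad
   1\le i,i'\le5,\quad f\in\cS'.
\end{equation}
This suffices. Indeed, the pair $(\varphi_0^\vee,\varphi^\vee)$ satisfies
\eqref{T} with $\eps=1$ and \eqref{M} for all $R$. It may therefore be put on
either side, and its fifth quantity is $\|f|F^s_{p,q}\|$. Set $L=R+1$,
$\delta=(L-s)/2>0$ and
\[
   V_0=\cP_1(\Psi_0\ast f),\qquad
   V_\ell=\sup_{1\le t\le2}\cP_{2^{-\ell}}(\cD_{2^{-\ell}t}\Psi\ast f),
   \quad\ell\ge1.
\]

\noindent{\em Step 1. Splitting $\Psi$.} Choose $\chi\in C_c^\infty(\R)$ equal
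to $1$ on $\{|\xi|\le4\eps\}$, and let $\eta=\chi-\chi(2\cdot)$. For $\ell\ge1$
put $\eta^0=\chi$, $\eta^j=\eta$ for $0<j<\ell$, and
$\eta^\ell=1-\chi(2\cdot)$. Then $\sum_{j=0}^\ell\eta^j(2^{-j}\xi)=1$. So for
$1\le t\le2$
\begin{equation}\label{split}
   \cD_{2^{-\ell}t}\Psi=\sum_{j=0}^\ell2^{-(\ell-j)L}\cD_{2^{-j}}\psi^j,\qquad
   \widehat{\psi^j}(\xi)=2^{(\ell-j)L}\hat\Psi(2^{j-\ell}t\xi)\,\eta^j(\xi).
\end{equation}
The $\psi^j$ stay in a bounded subset of $\cS$ as $j,\ell,t$ vary. For $j=\ell$
this is clear. For $j<\ell$ note that, by \eqref{M} and Taylor's formula, each
derivative of $\xi\mapsto\hat\Psi(\sigma\xi)$ is $O(\sigma^L)$ on compact sets
for $0<\sigma\le1$. Moreover, $\widehat{\psi^j}=0$ on $\{|\xi|<2\eps\}$ if
$j\ne0$. Thus Lemma~\ref{mean} applies to every term. For $\ell=0$ we use the
single term $\psi^0=\Psi_0$ in place of \eqref{split}.

\medskip\noindent{\em Step 2. The pointwise estimate.} Let $r>d/a$, let $\mu$
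be a probability measure on $\Omega$, and put
\[
   u_k=\Big(\int_\Omega|\Phi_k^\omega\ast f|^r\,d\mu(\omega)\Big)^{1/r},
   \qquad U_k=\big(M(u_k^r)\big)^{1/r}.
\]
We claim that, with a constant independent of $\mu$,
\begin{equation}\label{key}
   2^{\ell s}V_\ell(x)\lesssim\sup_k2^{-\delta|k-\ell|}\,2^{ks}U_k(x).
\end{equation}
Fix $N\ge\max\{ar,\,1+(\delta-s)r\}$. Apply \eqref{meanineq} to $\psi^j$ at the
point $x+z$ and integrate with respect to $\mu$. Using
$1+2^j|x-y|\le(1+2^j|z|)(1+2^j|x+z-y|)$ and then \eqref{major}, we find
\[
   \big[\cP_{2^{-j}}(\cD_{2^{-j}}\psi^j\ast f)(x)\big]^r
   \lesssim\sum_{k\ge j}2^{-(k-j)N}\int_{\R}
   \frac{2^{jd}u_k(y)^r\,dy}{(1+2^j|x-y|)^{ar}}
   \lesssim\sup_{k\ge j}\big[2^{-(k-j)(\delta-s)}U_k(x)\big]^r.
\]
Since $\cP_{2^{-\ell}}\le\cP_{2^{-j}}$ for $j\le\ell$, formula \eqref{split}
yields
\[
   2^{\ell s}V_\ell\lesssim\sum_{j\le\ell}2^{-2\delta(\ell-j)}
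   \sup_{k\ge j}2^{-\delta(k-j)}2^{ks}U_k.
\]
As $(\ell-j)+(k-j)\ge|k-\ell|$, this proves \eqref{key}.

\medskip\noindent{\em Step 3. Taking norms.} Choose $d/a<r<\min\{p,q\}$.
Bounding a supremum by a sum, we have for any numbers $b_k\ge0$
\begin{equation}\label{seq}
   \Big\|\sup_k2^{-\delta|k-\ell|}b_k\Big|\ell_q\Big\|\lesssim\|b_k|\ell_q\|.
\end{equation}
So \eqref{key}, Theorem~\ref{FS} in $L_{p/r}(\ell_{q/r})$, and H\"older's
inequality for $\mu$ give
\begin{equation}\label{norm}
   \|2^{\ell s}V_\ell|L_p(\ell_q)\|\lesssim\|2^{ks}u_k|L_p(\ell_q)\|
   \le\Big\|2^{ks}\Big(\int_\Omega|\Phi_k^\omega\ast f|^q\,d\mu(\omega)
   \Big)^{1/q}\Big|L_p(\ell_q)\Big\|.
\end{equation}
Cut the integrals over $(0,1)$ in the theorem into the dyadic intervals
$[2^{-k},2^{1-k}]$, $k\ge1$. By \eqref{peetre}, the left-hand side of
\eqref{norm} dominates all five quantities $\|f|F^s_{p,q}\|_{i'}^\Psi$ up to a
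constant. The right-hand side is comparable to $\|f|F^s_{p,q}\|_i^\Phi$ for
\[
\begin{array}{ll}
   i=1,&\text{if $\mu$ is the uniform distribution on $[1,2]\times\{0\}$,}\\
   i=3,&\text{if $\mu$ is the uniform distribution on $\Omega$,}\\
   i=5,&\text{if $\mu$ is the point mass at $(1,0)$.}
\end{array}
\]
Finally, the second quantity dominates the first and the fourth dominates the
fifth. This proves \eqref{goal}.\qed

\subsubsection*{Proof of Theorem \ref{mainB}}
Steps 1 and 2 did not involve $p$ and $q$. Choose $d/a<r<p$ and let $\mu$ be
the point mass at $\omega=(t,0)$. We take the $L_p$-quasi-norm of \eqref{key},
bound the supremum by an $\ell_p$-sum, and use the boundedness of $M$ on
$L_{p/r}$. This gives
\[
   2^{\ell s}\|V_\ell|L_p\|\lesssim
   \sup_k2^{-\delta|k-\ell|/2}\,2^{ks}\|\Phi_k^{(t,0)}\ast f|L_p\|.
\]
By \eqref{seq} with $\delta/2$ in place of $\delta$,
\[
   \|2^{\ell s}V_\ell|\ell_q(L_p)\|\lesssim
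   \|2^{ks}\Phi_k^{(t,0)}\ast f|\ell_q(L_p)\|,\qquad1\le t\le2.
\]
The left-hand side dominates all four quantities for $\Psi$ up to a constant.
On the right, $t=1$ gives $\|f|B^s_{p,q}\|_4^\Phi$, and the
$L_q([1,2])$-quasi-norm in $t$ is comparable to $\|f|B^s_{p,q}\|_1^\Phi$. The
remaining two quantities are larger than these. So the analogue of
\eqref{goal} holds, and we conclude as before.\qed

\subsubsection*{Proof of Theorem \ref{mainH}}
Now define $\Phi_k^\omega$ and $V_\ell$ for all $k,\ell\in\zz$ by the formulas
previously used for $k,\ell\ge1$. If $\hat\psi=0$ on $\{|\xi|<2\eps\}$, the
dilation argument in Lemma~\ref{mean} gives \eqref{meanineq} for all $j\in\zz$.
The low-frequency kernel does not enter that estimate and may be taken to be a
Gaussian. Put $f_j=\cD_{2^{-j}}\eta^\vee\ast f$ and suppose that
\begin{equation}\label{real}
   \cD_\tau\Psi\ast f=\sum_{j\in\zz}\cD_\tau\Psi\ast f_j
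   \quad\text{pointwise, for all }\tau>0.
\end{equation}
Collecting the terms with $j\ge\ell$, we obtain
\[
   \cD_{2^{-\ell}t}\Psi\ast f
   =\sum_{j\le\ell}2^{-(\ell-j)L}\cD_{2^{-j}}\psi^j\ast f,
\]
with $\psi^j$ as in \eqref{split} and $\eta^j=\eta$ for all $j<\ell$. From here
the two preceding proofs apply word for word, with indices in $\zz$. They show
that \eqref{real} implies
$\|f|\dot A^s_{p,q}\|_{i'}^\Psi\lesssim\|f|\dot A^s_{p,q}\|_i^\Phi$.

For $\Psi=\varphi^\vee$ the sum in \eqref{real} is finite and the identity
holds for all $f\in\cS'$. This proves (i).

For (ii), let $\varphi^\vee$ play the role of $\Phi$, and let $\Psi$ be the
kernel of the theorem. We only need a representative of $f$ which satisfies
\eqref{real}, and we use the classical one, cf.\ \cite{Pe76}. Apply
\eqref{meanineq} with $\psi=D^\alpha\eta^\vee$, $\omega=(1,0)$, $N$ large and
$r=p$ (or $r=1$ if $p=\infty$). Since
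$\|\cD_{2^{-k}}\varphi^\vee\ast f|L_p\|\le2^{-ks}\|f|\dot A^s_{p,q}\|$, we get
\[
   \|D^\alpha f_j|L_\infty\|\lesssim2^{j(|\alpha|+d/p-s)}\|f|\dot A^s_{p,q}\|.
\]
Let $\pi_j$ be the Taylor polynomial of $f_j$ of degree $R$ at the origin, with
$\pi_j=0$ if $R=-1$. Then
$|f_j(x)-\pi_j(x)|\lesssim2^{j(L+d/p-s)}|x|^L\|f|\dot A^s_{p,q}\|$. As $L>s$,
the series
\[
   \tilde f=\sum_{j\le0}(f_j-\pi_j)+\sum_{j>0}f_j
\]
converges in $\cS'$. The Fourier transforms of $f$ and $\tilde f$ agree off the
origin. Hence $\rho=f-\tilde f$ is a polynomial, and $\tilde f$ has the same
pieces $f_j$ as $f$. By \eqref{M} we have $\cD_\tau\Psi\ast\pi_j=0$, so
$\tilde f$ satisfies \eqref{real}.\qed

\begin{remark}\label{indep}
Condition \eqref{T} was used only to obtain (a)--(c) in Lemma~\ref{expansion}.
Consider any smooth decomposition $\varphi_0+\sum_{k\ge1}\varphi(2^{-k}\cdot)=1$
with $\supp\varphi_0\subset\{|\xi|\le2\}$ and
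$\supp\varphi\subset\{1/2\le|\xi|\le2\}$, as in \cite[2.3.1]{Tr83}. For the
pair $(\varphi_0^\vee,\varphi^\vee)$ and $\omega=(1,0)$, properties (a)--(c)
hold with $\eps=2$ if the $\lambda_k$ are dilated cut-off functions equal to
$1$ on $\supp\varphi_k$. In the homogeneous case one defines $\varphi_0$ by the
identity above. So the proofs also show that Definition~\ref{def} does not
depend on the decomposition of unity.
\end{remark}

\end{document}
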